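\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\guess}{\operatorname{guess}}

\begin{document}

\title{Interleaved products of length two are hard\\ for any number of parties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $k$ parties in the number-on-forehead model who must decide which of two given values is taken by the interleaved product of a $k\times t$ matrix over $H=\SL(2,q)$. We prove that for every fixed $k$ and every $t\ge2$ they need $\Omega(t\log|H|)$ bits. Both the bound and the range of $t$ are best possible. For more than two parties, previous work required $t\ge c^k$, and Gowers and Viola had asked for the smallest hard $t$.

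The main step shows that, for every $k$, cylinder intersections cannot tell $k$ uniform matrices from $k$ matrices whose product has trace zero. Its proof is elementary and works in every characteristic.

We also obtain tight bounds for products of constant length over alternating and projective special linear groups.
\end{abstract}

\section{Introduction and our results}

Multiplying a sequence of group elements is a basic task in complexity theory, in part because over a non-solvable group it captures $\mathrm{NC}^1$ \cite{Bar89}. This paper concerns its communication complexity in the number-on-forehead model \cite{CFL83,KN97}. We are given a $k\times t$ matrix $(a_{ij})$ over a group $H$, and row $i$ is written on the forehead of Party $i$. The parties are promised that the \emph{interleaved product}
\[
\prod_{j=1}^{t}a_{1j}a_{2j}\cdots a_{kj}
\]
is one of two fixed elements, and they have to find out which. We call $t$ the \emph{length}. About $t\log|H|$ bits always suffice, because one party can announce the row of another. Miles and Viola \cite{MV13}, with an application to leakage-resilient circuits in mind, asked whether there are groups for which this protocol is optimal.

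Gowers and Viola \cite{GV19} gave a positive answer for $H=\SL(2,q)$, the group of $2\times2$ matrices of determinant $1$ over $\F_q$. They proved a lower bound of $\Omega(t\log|H|)$ for two parties and every $t\ge2$. For $k$ parties they proved a lower bound of $(t\log|H|)/c^{2^k}$, provided that $t\ge c^{2^k}$. Other groups were treated in \cite{Sha17,DV23}. Derksen, Lee, and Viola \cite{DLV24} then replaced $c^{2^k}$ with $c^k$, both in the bound and in the condition on $t$. More recently, Wang, Wu, and Yang \cite{WWY26} proved a three-party lower bound for a product of ten unitary matrices of growing dimension, interleaved in a different pattern.

Some condition on $t$ is needed, since for $t=1$ the problem is an equality test, which has constant cost with public coins. Gowers and Viola \cite[Section 1.1]{GV19} left open the smallest $t$ for which the problem is hard when $k>2$. The method of \cite{GV19,DLV24} cannot reach small $t$. It gives each party two independent rows and shows that the resulting $2^k$ products are jointly close to uniform. These products are determined by $2kt$ group elements, so the method needs $t\ge2^k/(2k)$.

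In this work we show that the answer is $t=2$, for every number of parties.

\begin{thm}\label{thm:main}
For every $k\ge2$ there is a constant $c_k$ such that the following holds. Let $H=\SL(2,q)$, with $q$ larger than a universal constant, and let $t\ge2$. Consider a $k$-party number-on-forehead protocol on $H^{k\times t}$ that communicates $b$ bits, and let $p_g$ be its acceptance probability on a uniform input with interleaved product $g$. Then for all $g,g'\in H$,
\[
|p_g-p_{g'}|\le 2^b\cdot|H|^{-t/c_k}.
\]
\end{thm}

So for each fixed $k$ the randomized communication complexity is $\Theta(t\log|H|)$ for all $t\ge2$. The new range is $2\le t<c^k$; for longer products we quote \cite{DLV24}. In the new range our dependence on $k$ is poor: the proof gives for $c_k$ a tower of exponentials of height $O(k)$. We do not know whether $c_k=c^k$ is possible there.

The result can also be read as a statement about mixing. Sample $(a_1,b_1),\ldots,(a_k,b_k)$ from a cylinder intersection of density $\alpha$ in $(H^2)^k$. Then $a_1\cdots a_kb_1\cdots b_k$ takes \emph{every} value in $H$ with probability $(1\pm c_kq^{-1/c_k}/\alpha)/|H|$; see \eqref{eq:mixing}.

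A matrix $W\in H$ has trace zero exactly when $W^2=-I$, and the square of $a_1\cdots a_k$ is an interleaved product of length two. This lets us derive Theorem \ref{thm:main} from a statement in which each party has a single matrix. We need a definition.

\begin{defn}
A function is \emph{bounded} if it takes values in $[-1,1]$. A \emph{cylinder product} on $S_1\times\cdots\times S_k$ is a product $f_1\cdots f_k$ of bounded functions such that $f_i$ does not depend on coordinate $i$.
\end{defn}

\begin{thm}\label{thm:trace}
Let $H=\SL(2,q)$ and $k\ge2$. For every cylinder product $F$ on $H^k$,
\[
\Bigl|\,\E\bigl[F(a_1,\ldots,a_k)\bigm|\tr(a_1\cdots a_k)=0\bigr]-\E\bigl[F(a_1,\ldots,a_k)\bigr]\Bigr|\le c_k\,q^{-1/c_k},
\]
where the $a_i$ are independent and uniform in $H$, and $c_k$ depends only on $k$.
\end{thm}

Our proof removes one party at a time, and it uses the \emph{additive} structure of matrices. Pick a row vector $w$ and a column vector $v$ at random. For a suitable choice of the last matrix, every other matrix $a_j$ can be moved along a line without changing the trace. The direction of this line is determined by $wa_1\cdots a_{j-1}$ and $a_{j+1}\cdots a_{k-1}v$. By varying $w$ we merge these lines into planes, and by varying $v$ we merge the planes into the space of all matrices. We conclude that if the function of the last party matters, then it has a large Gowers norm of some high order. Informally, it resembles a polynomial of bounded degree in one of the matrices. But having trace zero is unaffected by scaling, so we can arrange that the function is scale-invariant, and a scale-invariant polynomial of bounded degree is constant. Hence the other parties can simulate the last one.

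Merging directions in this way is known as \emph{concatenation}. It was introduced by Tao and Ziegler \cite{TZ16} and made quantitative by Peluse and Prendiville \cite{PP24,Pel20}. We follow the Cauchy--Schwarz scheme of Kuca \cite[Section 2.2]{Kuc23}. In these works the directions are subgroups of an abelian group. Ours change from point to point, and moves along them need not commute. We show that concatenation survives as long as the dependence is triangular (Lemma \ref{lem:concat}). The statement about scale-invariant functions (Lemma \ref{lem:scale}) is a degree-lowering result in the spirit of \cite{Pel19}, with a short direct proof. We use no inverse theorem for the higher Gowers norms, and all losses are polynomial.

\paragraph{Extensions.}
The lower bound passes to any group that is quickly generated by the conjugates of an image of $\SL(2,q)$ (Corollary \ref{cor:groups}). For fixed $k,t\ge2$ this shows that the communication complexity is $\Theta(\log n)$ over the alternating group $A_n$, and $\Theta(n\log q)$ over $\mathrm{PSL}(n,q)$. Unlike the results of \cite{DLV24} for long products, ours do not cover all quasirandom groups.

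\section{Preliminaries}

Here we set up notation and collect a few standard inequalities.

We write $\F$ for $\F_q$. The letter $c$ stands for universal constants and $c_k$ for constants depending only on $k$; both may change from line to line. Variables are uniform and independent unless we say otherwise. For non-negative quantities we write
\[
A\lesssim B\qquad\text{to mean}\qquad A\le C\cdot B^{1/C}.
\]
Here $C\ge1$, like the constants in $O(\cdot)$, may depend on the number of parties, coordinates, factors, and differences involved. It never depends on $q$, on the groups, or on the functions. The relation $\lesssim$ is transitive, and by concavity it is preserved when both sides are averaged.

The output of a protocol is determined by its transcript. So the indicator of acceptance of a deterministic $b$-bit protocol is a sum of at most $2^b$ cylinder products \cite{BNS92}. A randomized protocol is an average of deterministic ones.

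\paragraph{The box norm.}
For a bounded function $f$ on $S_1\times\cdots\times S_N$ let
\[
\Box(f):=\E_{x^0,x^1}\prod_{\e\in\{0,1\}^N}f(x_1^{\e_1},\ldots,x_N^{\e_N}).
\]

\begin{fact}\label{fact:box}
(1) Every cylinder product $F$ satisfies $|\E fF|^{2^N}\le\Box(f)$.

(2) Some cylinder product $F$ satisfies $\E fF\ge\Box(f)$. Its factors can be taken to be products of functions obtained from $f$ by fixing some coordinates.
\end{fact}

Part (1) follows from $N$ applications of Cauchy--Schwarz, as in \cite{BNS92}. For part (2), fix the best value of $x^1$.

\paragraph{Gowers norms.}
Let $X$ be a finite abelian group and let $f$ be a bounded function on $X^N$. A \emph{difference} is an element $h\in X$ attached to one of the $N$ coordinates, and $x+h$ means that $h$ is added to that coordinate of $x$. We set $\Delta_hf(x):=f(x)f(x+h)$, and $\Delta_{\bh}:=\Delta_{h_1}\cdots\Delta_{h_s}$ for a tuple $\bh=(h_1,\ldots,h_s)$. For $D\ge1$ define
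\[
U_D(f):=\E_{\bh,x}\,\Delta_{\bh}f(x),\qquad\text{where $\bh$ has $D$ differences in each coordinate.}
\]
Thus $U_1(f)=\Box(f)$. For $N=1$, $U_D(f)$ is the $2^D$-th power of the Gowers norm of order $D$.

Adding a difference in coordinate $i$ turns $\E\,\Delta_{\bh}f(x)$ into $\E(\E_{x_i}\Delta_{\bh}f(x))^2$. So $U_D(f)\ge0$, and repeated use of Cauchy--Schwarz gives the following.

\begin{fact}\label{fact:mono}
If $\bh$ has fewer than $D$ differences in each coordinate then $\E_{\bh}|\E_x\Delta_{\bh}f(x)|\lesssim U_D(f)$.
\end{fact}

\begin{fact}\label{fact:vn}
Let $X$ be a finite vector space over $\F$ and $m\ge1$. For $u_1,\ldots,u_m\in X$, bounded functions $f_1,\ldots,f_m$ on $X$, an additive character $\chi$ of $\F$, and any $P\colon\F\to\F$,
\[
\Bigl|\E_{\lambda\in\F,\,x\in X}\,\chi(P(\lambda))\prod_{i=1}^mf_i(x+\lambda u_i)\Bigr|^{2^m}
\le\E_{\lambda\in\F,\,s\in\F^m}\,\chi\Bigl(\sum_{\e\in\{0,1\}^m}(-1)^{|\e|}P(\lambda+\e\cdot s)\Bigr).
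\]
\end{fact}

\begin{proof}
Shift $x$ so that $u_m=0$. For $m=1$ the left side is at most $|\E_\lambda\chi(P(\lambda))|^2$, which is the right side. For $m>1$ apply Cauchy--Schwarz in $x$. This removes $f_m$, replaces $P(\lambda)$ with $P(\lambda)-P(\lambda+s_m)$, and replaces each other $f_i$ with $\Delta_{s_mu_i}f_i$. Now use induction for each $s_m$.
\end{proof}

\paragraph{Quasirandomness.}
Non-trivial representations of $\SL(2,q)$ have dimension at least $(q-1)/2$. We use this only through the next inequality, in which the norms are un-normalized.

\begin{fact}[\cite{Gow08,BNP08}]\label{fact:bnp}
Let $H$ be a finite group whose non-trivial irreducible representations have dimension at least $d$, and let $u$ be the uniform distribution on $H$. Every distribution $\mu$ on $H$ satisfies $\|\mu*\mu-u\|_2\le\|\mu\|_2^2\sqrt{|H|/d}$.
\end{fact}

\section{Concatenation with moving directions}

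In this section $X$ is a finite abelian group, and $\mathcal L$ is a family of subgroups such that $L+L'=X$ for any two distinct $L,L'\in\mathcal L$. An example is the family of lines through the origin in $\F^2$. The coordinates of $X^N$ are divided into non-empty \emph{levels} $1,\ldots,n$.

\begin{defn}
A \emph{direction} for coordinate $i$ is a map $\xi\colon X^N\to\mathcal L$ that depends only on the coordinates whose level is lower than that of $i$. A function $\psi$ on $X^N$ is \emph{$\xi$-invariant} if $\psi(x)$ does not change when an element of $\xi(x)$ is added to $x_i$.
\end{defn}

We will need directions that are hard to predict. For random variables $Z$ and $Y$ define
\[
\guess(Z\mid Y):=\max_\zeta\Pr[Z=\zeta(Y)],\qquad\guess(Z):=\max_z\Pr[Z=z],
\]
where $\zeta$ ranges over all functions.

\begin{lem}\label{lem:concat}
For all $N$ and $m$ there is $D$ such that the following holds. Fix coordinates $i_1,\ldots,i_m$, not necessarily distinct. Let $\theta=((\xi_1,\psi_1),\ldots,(\xi_m,\psi_m))$ be a random list, with any distribution, in which $\xi_j$ is a direction for coordinate $i_j$ and $\psi_j$ is a bounded $\xi_j$-invariant function. Let $x\in X^N$ be uniform and independent of $\theta$, and suppose that $\guess(\xi_j(x)\mid x)\le\eta$ for every $j$. Then every bounded function $f$ on $X^N$ satisfies
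\[
\E_\theta\Bigl|\E_xf(x)\prod_{j=1}^m\psi_j(x)\Bigr|\lesssim U_D(f)+\eta.
\]
\end{lem}

The proof changes variables many times, and the directions must stay unpredictable throughout. For this we use the following claim.

\begin{claim}\label{claim:guess}
Let $\sigma,L,y$ be independent random variables, where $y$ is uniform in $X$ and $L\in\mathcal L$ has $\guess(L)\le\eta$. Let $Z$ be a random variable such that the distribution of $(\sigma,L,Z,y)$ does not change when a fresh uniform element of $L$ is added to $y$. Then
\[
\guess(Z\mid\sigma,y)\le\sqrt\eta+2\guess(Z\mid\sigma)^{1/3}.
\]
\end{claim}

\begin{proof}
Fix a predictor $\zeta(\sigma,y)$ and let $\tau:=\guess(Z\mid\sigma)^{2/3}$. Given $\sigma$, let $I_z(y)$ be the indicator that $\zeta(\sigma,y)=z$, and let $\mu_z:=\E_yI_z(y)$. Call $z$ \emph{heavy} if $\mu_z>\tau$, and \emph{light} otherwise. For each $\sigma$ at most $1/\tau$ values are heavy, so $Z$ is heavy with probability at most $\guess(Z\mid\sigma)/\tau$.

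Write $T_LI(y):=\E_{u\in L}I(y+u)$. By the assumption on $Z$,
\[
\Pr[Z=\zeta(\sigma,y)\text{ and $Z$ is light}]
=\E\bigl[1_{Z\text{ light}}\,T_LI_Z(y)\bigr]
\le\Bigl(\E_\sigma\sum_{z\text{ light}}\E_{L,y}\bigl(T_LI_z(y)\bigr)^2\Bigr)^{1/2}.
\]
The operator $T_L$ keeps the characters that are trivial on $L$ and kills the others. A non-trivial character of $X$ is trivial on at most one member of $\mathcal L$. So Parseval's identity gives $\E_{L,y}(T_LI_z(y))^2\le\mu_z^2+\eta\mu_z$, and the sum over light $z$ is at most $\tau+\eta$. In total, $\zeta$ succeeds with probability at most $\guess(Z\mid\sigma)/\tau+\sqrt{\tau+\eta}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concat}]
We use induction on the number $n$ of levels. Let $\delta$ be the quantity to be bounded. A direction at level $1$ is constant, so it is just a subgroup. We remove these subgroups, and pay by taking differences of $f$.

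A \emph{state} consists of a uniform tuple $\bh$ of differences at level $1$ and a random list $\theta$ of pairs $(\xi,\psi)$, where $\psi$ is bounded and $\xi$-invariant. The list may be correlated with $\bh$. The lengths of $\bh$ and $\theta$, and the coordinates to which their entries are attached, are not random. The point $x$ is independent of $(\bh,\theta)$. Let $\Psi$ be the product of the functions in the list, and put
\[
F:=\Delta_{\bh}f,\qquad\beta:=\E_{\bh,\theta}|\E_xF(x)\Psi(x)|.
\]
We maintain three properties.
\begin{enumerate}
\item[(i)] The subgroups at level $1$ are divided into \emph{blocks}, and the blocks and $\bh$ are mutually independent. Each such subgroup $L$ has $\guess(L)\le\eta$.
\item[(ii)] Each direction $\xi$ at a higher level has $\guess(\xi(x)\mid\bh,x)\lesssim\eta$.
\item[(iii)] $\delta\lesssim\beta+\eta$.
\end{enumerate}
They hold at the start, when $\bh$ is empty and all the subgroups form one block.

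\medskip\noindent\emph{One step.}
Choose a non-empty block and an entry $(L,\psi)$ whose subgroup is in it. Let $i$ be the coordinate of this entry, and let $R$ be the product of the other functions, so that $\Psi=\psi R$. All shifts in this step are in coordinate $i$. Because $\psi$ is $L$-invariant, Cauchy--Schwarz gives
\[
\beta^2\le\E_{\bh,\theta,x}\bigl(\E_{u\in L}F(x+u)R(x+u)\bigr)^2
=\E_{\bh,\theta,x}\E_{u\in L}\,F(x)F(x+u)R(x)R(x+u).
\]
Let $\kappa$ consist of $\bh$ and the subgroups in the other blocks. Let $\theta'$ be a copy of $\theta$ that is independent of it conditioned on $\kappa$, and use primes for the objects that come from $\theta'$. The value $F(x)$ is determined by $(\kappa,x)$, so a second Cauchy--Schwarz gives
\begin{equation}\label{eq:step}
\beta^4\le\E\,F(x+u)F(x+u')\,R(x)R(x+u)R'(x)R'(x+u'),
\end{equation}
with $u$ uniform in $L$ and $u'$ uniform in $L'$.

By (i), the chosen block, its copy, and $\kappa$ are mutually independent. In particular $\Pr[L=L']\le\eta$. When $L=L'$ we redefine $u$ and $u'$ to be uniform in $X$, which changes the right side of \eqref{eq:step} by at most $2\eta$. Since $L+L'=X$ in all other cases, $h:=u'-u$ is now uniform and independent of $(\bh,\theta,\theta')$. Moreover $z:=x+u$ is uniform and independent of $(\bh,\theta,\theta',u,u')$. In these variables,
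\[
\beta^4\le2\eta+\E\,\bigl|\E_z\,\Delta_hF(z)\cdot R(z-u)R(z)R'(z-u)R'(z+h)\bigr|.
\]

This defines the new state. We append $h$ to $\bh$, and $z$ takes the role of $x$. The new list consists of the factors of the four translates of $R$ and $R'$; note that if $\psi$ is $\xi$-invariant then $\psi(\cdot+a)$ is $\xi(\cdot+a)$-invariant. Property (iii) follows from the last display.

Translation does not change a subgroup at level $1$, so at that level we multiply factors together. An entry in one of the other blocks has the same subgroup in $\theta$ and $\theta'$, and its four factors become one entry. Each remaining entry of the chosen block becomes two entries, one from $\theta$ and one from $\theta'$. So a block of size $r$ is replaced by two independent blocks of size $r-1$, and (i) holds.

It remains to check (ii). A direction $\xi$ at a higher level gives four new ones, whose values at $z$ are
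\[
\xi(x),\qquad\xi(x+u),\qquad\xi'(x),\qquad\xi'(x+u').
\]
Let $\bar x$ denote the coordinates of $x$ other than $i$, and let $y:=x_i+u$ and $y':=x_i+u'$. Knowing $(\bh,h,z)$ is the same as knowing $(\bh,\bar x,y,y')$, so by symmetry it is enough to consider the first two values. The second is $\xi(z)$. As $(h,z)$ is uniform and independent of $(\bh,\theta)$, it is exactly as hard to guess as before.

For the first value we apply Claim \ref{claim:guess} twice, with $Z=\xi(x)$. The variables $\bh,\bar x,y,y',L,L'$ are mutually independent. Adding a uniform element of $L'$ to $u'$ preserves the joint distribution of all our variables, and among those just listed and $Z$ it changes only $y'$. The same is true of $L$, $u$, and $y$. So we can use the claim first with $\sigma=(\bh,\bar x,y)$ and the pair $L',y'$, and then with $\sigma=(\bh,\bar x)$ and the pair $L,y$. This gives
\[
\guess(Z\mid\bh,\bar x,y,y')\lesssim\guess(Z\mid\bh,\bar x,y)+\eta\lesssim\guess(Z\mid\bh,\bar x)+\eta\lesssim\eta,
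\]
where the last inequality is (ii) for the old state.

\medskip\noindent\emph{Conclusion.}
If we start with $r$ subgroups at level $1$, then none is left after $2^r-1$ steps. If $n=1$ the list is now empty, so $\beta=\E_{\bh}|\E_x\Delta_{\bh}f(x)|$ and we are done by (iii) and Fact \ref{fact:mono}.

If $n>1$, condition on $\bh$ and on the tuple $x^{(1)}$ of coordinates at level $1$. We get an instance of the lemma with $n-1$ levels for the function $\Delta_{\bh}f(x^{(1)},\cdot)$. As its parameter we can take the sum of the conditional guessing probabilities of the directions. By (ii) this sum has expectation $\lesssim\eta$. Induction and averaging give, for some $D'$ depending only on $N$ and $m$,
\[
\beta\lesssim\E_{\bh,x^{(1)}}\,U_{D'}\bigl(\Delta_{\bh}f(x^{(1)},\cdot)\bigr)+\eta.
\]
The expectation on the right has the form $\E\,\Delta_{\bh'}f(x)$ for a uniform tuple $\bh'$ of bounded length. We again finish by (iii) and Fact \ref{fact:mono}.
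\end{proof}

\section{Scale-invariant functions}

Let $X$ be a finite vector space over $\F$. We call a function on $X^N$ \emph{scale-invariant} if it does not change when any one coordinate is multiplied by a non-zero scalar. For such functions, Gowers norms of high order detect nothing more than the box norm.

\begin{lem}\label{lem:scale}
For every $D\ge1$, every bounded scale-invariant function $f$ on $X^N$ satisfies $U_D(f)\lesssim\Box(f)+1/q$.
\end{lem}

\begin{proof}
First let $N=1$. It is enough to show $U_{D+1}(f)\lesssim U_D(f)+1/q$ for each $D\ge1$. For $y\in X$ and $\bh\in X^{D-1}$ put
\[
\Phi(y,\bh):=\E_x\Delta_y\Delta_{\bh}f(x),
\]
so that $U_D(f)=\E\,\Phi$ and $U_{D+1}(f)=\E\,\Phi^2$. Scale-invariance gives $\Phi(y/\lambda,\bh)=\Phi(y,\lambda\bh)$ for $\lambda\ne0$. With the convention $1/0:=0$ we therefore have
\begin{equation}\label{eq:scale}
U_{D+1}(f)=\E_{\bh,y}\E_{\lambda\in\F}\,\Phi(y/\lambda,\bh)\,\Phi(y,\lambda\bh)+O(1/q).
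\end{equation}

Fix a non-trivial additive character $\chi$ of $\F$. The function $\Phi(\cdot,\bh)$ is the autocorrelation of $\Delta_{\bh}f$. Hence
\[
\Phi(y,\bh)=\sum_\ell\mu_{\bh}(\ell)\,\chi(\ell(y)),
\]
where $\ell$ ranges over the linear forms on $X$, and the coefficients $\mu_{\bh}(\ell)$ are non-negative with sum at most $1$. We expand the first factor in \eqref{eq:scale} in this way. The term $\ell=0$ contributes at most $\E_{\bh}\mu_{\bh}(0)=U_D(f)$. The other terms together contribute at most the maximum, over $\bh$ and $\ell\ne0$, of
\[
S:=\E_y\bigl|\E_\lambda\,\chi(\ell(y)/\lambda)\,\Phi(y,\lambda\bh)\bigr|.
\]
Now $\Phi(y,\lambda\bh)=\E_x\prod_{\e\in\{0,1\}^{D-1}}\Delta_yf(x+\lambda\,\e\cdot\bh)$, so Fact \ref{fact:vn} applies with $m=2^{D-1}$. Because $\ell(y)$ is uniform in $\F$, it gives
\[
S^{2^m}\le\E_{y,\lambda,s}\,\chi\bigl(\ell(y)\rho_s(\lambda)\bigr)=\Pr_{\lambda,s}[\rho_s(\lambda)=0],
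\qquad\text{where }\rho_s(\lambda):=\sum_{\e\in\{0,1\}^m}\frac{(-1)^{|\e|}}{\lambda+\e\cdot s}.
\]
Except with probability $4^m/q$ over $s$, the $2^m$ elements $\e\cdot s$ are distinct. In that case $\rho_s$ is a rational function with $2^m$ simple poles. It is then non-zero, and it has fewer than $2^m$ zeros away from its poles. So $S^{2^m}=O(1/q)$, which settles the case $N=1$.

For general $N$ we treat the coordinates in turn. If we fix all coordinates other than $i$, together with their differences, we are left with a bounded scale-invariant function of $x_i$. The case $N=1$ and averaging replace the $D$ differences in coordinate $i$ with a single one. After $N$ rounds we reach $U_1(f)=\Box(f)$.
\end{proof}

\section{Proof of Theorem \ref{thm:trace}}

In order to use scaling we first work over $G:=\mathrm{GL}(2,q)$. Let $n:=k-1$. We write $\E_0$ for the expectation over a uniform tuple $(g_1,\ldots,g_k)\in G^k$ with $\tr(g_1\cdots g_k)=0$. Any $k-1$ entries of such a tuple are uniform and independent. The next lemma shows that the last party is controlled by the box norm.

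\begin{lem}\label{lem:control}
Let $k\ge2$ and let $f$ be a bounded scale-invariant function of $(g_1,\ldots,g_n)\in G^n$. For $j\le n$ let $f_j$ be a bounded function on $G^k$ that does not depend on $g_j$. Then
\[
|\E_0\,f\,f_1\cdots f_n|\lesssim\Box(f)+1/q.
\]
\end{lem}

\begin{proof}
Let $M$ be the space of all $2\times2$ matrices over $\F$. Each of our functions has $k-1$ arguments, and we set it to zero when one of these is singular. Then $f$ is scale-invariant on $M^n$, and $\Box(f)$ has not increased.

\medskip\noindent\emph{Lines.}
Let $w$ be a uniform non-zero row vector and $v$ a uniform non-zero column vector. For $g=(g_1,\ldots,g_n)\in M^n$ and $0\le j\le n$ put
\[
w_j:=wg_1\cdots g_j,\qquad v_j:=g_{j+1}\cdots g_nv,\qquad W:=g_1\cdots g_n.
\]
Let $\Pi$ be the $3$-dimensional space of matrices that map the line $\ker w$ into the line $\F v$. It consists of the matrices $vr+r'w$, where $r$ is a row vector and $r'$ is a column vector. For such a matrix, $\tr(W(vr+r'w))=rv_0+w_nr'$. So the space $\{A\in\Pi:\tr(WA)=0\}$ is determined by $(w,v,w_n,v_0)$. For each value of this $4$-tuple we pick, independently, a uniform element $A(w,v,w_n,v_0)$ of this space. We use it as the last matrix, and define
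\[
\psi_j(g):=f_j\bigl(g_1,\ldots,g_n,A(w,v,w_n,v_0)\bigr).
\]
Then
\begin{equation}\label{eq:inv}
\psi_j\text{ does not change if we add to $g_j$ a matrix $h$ with $w_{j-1}h=0$ and $hv_j=0$.}
\end{equation}
Indeed, this changes neither $w_n$ nor $v_0$, and $f_j$ does not depend on $g_j$.

We check that the last matrix has almost the right distribution. Fix $g\in G^n$. The lines $\ell:=\ker w$ and $\ell':=\F v_0$ are uniform and independent. Given them, $WA$ is uniform among the matrices of trace zero that map $\ell$ into $\ell'$. There are $q^2$ such matrices $Z$, because the two conditions read $\tr(Z)=0$ and $\tr(ZY)=0$ for a matrix $Y$ of rank one. So every invertible matrix of trace zero occurs with probability $1/((q+1)q^2)$. There are $q^3-q^2$ of them, and they account for probability $1-O(1/q)$. A uniform $g\in M^n$ lies in $G^n$ with probability $1-O(1/q)$. Therefore
\begin{equation}\label{eq:lines}
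\E_0\,f\,f_1\cdots f_n=\E_{v,w,A}\,\E_{g\in M^n}\,f(g)\prod_{j=1}^n\psi_j(g)+O(1/q).
\end{equation}

\medskip\noindent\emph{From lines to planes.}
For a column vector $y$ let $K(y):=\{h\in M:hy=0\}$. Fix $v$, and divide $M^n$ into \emph{cells} according to the values of $v_0,\ldots,v_{n-1}$. A cell is the product over $j$ of the sets $\{g_j:g_jv_j=v_{j-1}\}$, which are cosets of the spaces $K(v_j)$. If some $v_j$ is zero then $f$ vanishes on the cell. Consider any other cell. Choose invertible matrices $B_0,\ldots,B_n$ such that the first column of $B_j$ is $v_j$. Then
\[
g_j=B_{j-1}\begin{pmatrix}1&\beta_j\\0&\alpha_j\end{pmatrix}B_j^{-1},\qquad(\alpha_j,\beta_j)\in\F^2,
\]
identifies the cell with $(\F^2)^n$, affinely in each coordinate.

Except with probability $1/(q+1)$ over $w$, we can write $wB_0=\lambda(1,s_0)$ with $\lambda\ne0$. Condition on this event, under which $s_0$ is uniform in $\F$. By induction on $j$,
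\[
w_jB_j=\lambda(1,s_j),\qquad\text{where }s_j:=\alpha_js_{j-1}+\beta_j.
\]
By \eqref{eq:inv}, $\psi_j$ does not change if we add to $(\alpha_j,\beta_j)$ an element of the line
\[
\xi_j:=\{(\alpha,\beta):\alpha s_{j-1}+\beta=0\}.
\]
Put coordinate $j$ at level $j$. Then $\xi_j$ is a direction, as $s_{j-1}$ depends only on $s_0$ and on the first $j-1$ coordinates. At any point with $\alpha_1\cdots\alpha_{j-1}\ne0$ the slope $s_{j-1}$ is uniform. So Lemma \ref{lem:concat} applies on the cell, with $X=\F^2$, with $\mathcal L$ the lines through the origin, with the randomness coming from $(w,A)$, and with $\eta=n/q$. Averaging its conclusion over $v$ and over the cells, we obtain from \eqref{eq:lines} that
\begin{equation}\label{eq:planes}
|\E_0\,f\,f_1\cdots f_n|\lesssim Q+1/q,\qquad\text{where }Q:=\E_v\,\E_{g\in M^n}\,\E_{\bh}\,\Delta_{\bh}f(g).
\end{equation}
Here $\bh$ has $D$ differences in each coordinate $j$, each uniform in $K(v_j)$, and $D$ depends only on $k$.

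\medskip\noindent\emph{From planes to the whole space.}
We split each matrix into $D$ summands. For $z=(z_{jl})\in M^{nD}$ put $g_j:=z_{j1}+\cdots+z_{jD}$ and $\tilde f(z):=f(g)$. Fix $v$, and divide $M^{nD}$ into cells according to the values of all the vectors $z_{jl}v_j$. These values determine each $v_{j-1}=\sum_lz_{jl}v_j$. So a cell is a product of $nD$ sets, and the set in coordinate $(j,l)$ is a coset of $K(v_j)$. It follows that $Q$ is the average of $\Box(\tilde f|_C)$, where $v$ is random and $C$ is the cell of a uniform $z$.

Apply Fact \ref{fact:box}(2) in every cell and put the results together. For each $v$ we get bounded functions $\psi_{jl}$ on $M^{nD}$ such that $\psi_{jl}$ does not change when an element of $K(v_j)$ is added to $z_{jl}$, and
\[
Q\le\E_v\,\E_z\,\tilde f(z)\prod_{j,l}\psi_{jl}(z).
\]
We use Lemma \ref{lem:concat} again, now with $X=M$ and $\mathcal L=\{K(y):y\ne0\}$. Two distinct members of $\mathcal L$ have dimension $2$ and meet only in $0$, so they span $M$. The direction for coordinate $(j,l)$ is $K(v_j)$, or a fixed member of $\mathcal L$ if $v_j=0$. For a given $v$ it depends only on $g_{j+1},\ldots,g_n$, so we put $(j,l)$ at level $n+1-j$. When these matrices are invertible, $K(v_j)$ is uniform among the $q+1$ members of $\mathcal L$ over the choice of $v$. Thus we can take $\eta=O(1/q)$, and for some $D'$ depending only on $k$ we have
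\[
Q\lesssim U_{D'}(\tilde f)+1/q=U_{DD'}(f)+1/q.
\]
By Lemma \ref{lem:scale} this is $\lesssim\Box(f)+1/q$. Together with \eqref{eq:planes}, this proves the lemma.
\end{proof}

We can now remove the parties one by one. To do so we replace the function of the last party with a dual function, a device used for example in \cite{PP24}.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $\delta_k$ be the maximum of $|\E_0F-\E F|$ over the cylinder products $F$ on $G^k$ with scale-invariant factors. We first show that $\delta_k\lesssim1/q$. We have $\delta_1=0$, because a cylinder product in one variable is constant.

Let $k\ge2$, let $F=f_1\cdots f_k$ attain the maximum, and put $F':=f_1\cdots f_n$. Define
\[
f(g_1,\ldots,g_n):=\tfrac12\bigl(\E_0[F'\mid g_1,\ldots,g_n]-\E[F'\mid g_1,\ldots,g_n]\bigr).
\]
This function is bounded and scale-invariant. Every function $\varphi$ on $G^n$ satisfies
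\begin{equation}\label{eq:dual}
\E_0F'\varphi-\E F'\varphi=2\,\E f\varphi.
\end{equation}
Using \eqref{eq:dual} first with $\varphi=f_k$ and then with $\varphi=f$, we get
\[
\delta_k^2\le4\,\E f^2=2\,(\E_0F'f-\E F'f)\lesssim\Box(f)+1/q.
\]
In the last step we bound $\E_0F'f$ by Lemma \ref{lem:control}, and we bound $\E F'f$ by Fact \ref{fact:box}(1) for each fixed $g_k$.

By Fact \ref{fact:box}(2) there is a cylinder product $\varphi$ on $G^n$, with scale-invariant factors, such that $\Box(f)\le\E f\varphi$. For each fixed $g_k$ the function $F'\varphi$ is again a cylinder product on $G^n$ with scale-invariant factors. Taking $g_ng_k$ as its last variable turns the trace condition into the one for $k-1$ matrices. So \eqref{eq:dual} gives $2\,\E f\varphi\le\delta_{k-1}$. We conclude that $\delta_k\lesssim\delta_{k-1}+1/q$, and by induction $\delta_k\lesssim1/q$.

It remains to pass from $G$ to $H$. The subgroup $G':=\F^*H$ has index at most $2$ in $G$. For each $i\le k$ and each class $\F^*a$ with $a\in H$, choose one of $\pm a$ independently at random. This defines scale-invariant maps $\pi_i\colon G'\to H$. Given a cylinder product $F$ on $H^k$, let $\tilde F(g)$ be $F(\pi_1(g_1),\ldots,\pi_k(g_k))$ if all the $g_i$ lie in $G'$, and $0$ otherwise. As $k\ge2$, this is a cylinder product on $G^k$ with scale-invariant factors.

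Let $\alpha\ge2^{-k}$ and $\alpha_0$ be the probabilities that all the $g_i$ lie in $G'$, without and with the trace condition. That condition is unaffected by scaling. So averaging over the maps $\pi_i$ gives
\[
\bigl|\alpha_0\,\E[F\mid\tr(a_1\cdots a_k)=0]-\alpha\,\E F\bigr|\le\delta_k.
\]
The case $F=1$ shows that $|\alpha_0-\alpha|\le\delta_k$. Hence the difference in the theorem is at most $2\delta_k/\alpha\le2^{k+1}\delta_k\lesssim1/q$.
\end{proof}

\begin{rem}
In Lemma \ref{lem:concat}, removing one level takes fewer than $2^m$ steps. Each step multiplies the length of the list by at most $4$ and changes the exponents by a constant factor. So $D$ and the implied constant are at most a tower of height $O(n)$ with $m+N$ on top. We used the lemma twice with $n=k-1$, and the rest of the proof adds a bounded number of exponentials. This gives the tower of height $O(k)$ mentioned in the introduction.
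\end{rem}

\section{Proof of Theorem \ref{thm:main}}

We use the standard random self-reduction for group products \cite{Kil88}. List the entries of an input in the order in which they are multiplied, as $x_1,\ldots,x_{kt}$. To \emph{randomize} the input, replace each $x_e$ with $r_{e-1}^{-1}x_er_e$, where $r_0=r_{kt}=1$ and the other $r_e$ are uniform. The result is uniform among the inputs with the same product.

Let $t\ge2$ and let $F$ be a cylinder product in the $k$ rows of the input. Write $\phi(g)$ for the average of $F$ over the inputs with product $g$. We claim that
\begin{equation}\label{eq:mixing}
|\phi(g)-\E F|\le c_k\,q^{-1/c_k}\qquad\text{for every }g\in H.
\end{equation}
We may assume $q\ge4$. Given $a\in H^k$, form the input whose first two columns are both $a$ and whose other entries are the identity. Multiply its last entry on the right by $-g$, and randomize. The product is $-W^2g$, where $W:=a_1\cdots a_k$. For fixed $r$, row $i$ depends only on $a_i$, so $F$ becomes a cylinder product in $a$. Therefore Theorem \ref{thm:trace} applies to the function $a\mapsto\phi(-W^2g)$, which is an average of cylinder products.

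The Cayley--Hamilton identity says that $W^2=\tr(W)W-I$. In particular $-W^2=I$ when $\tr W=0$, which happens with probability at most $1/(q-1)$. Let $Y$ be distributed as $-W^2$ conditioned on $\tr W\ne0$. We obtain
\[
|\phi(g)-\E\,\phi(Yg)|\lesssim1/q\qquad\text{for every }g\in H.
\]
Using this twice gives $|\phi(g)-\E\,\phi(Y'Yg)|\lesssim1/q$, where $Y'$ is an independent copy of $Y$.

When $\tr W\ne0$, the same identity shows that $W^2$ determines $W$ up to a scalar, and so up to sign. Hence $Y$ takes each value with probability at most $4/|H|$. By Fact \ref{fact:bnp} and Cauchy--Schwarz, $Y'Y$ is within statistical distance $O(q^{-1/2})$ of uniform. The average of $\phi$ over $H$ is $\E F$, so \eqref{eq:mixing} follows.

Summing \eqref{eq:mixing} over the accepting transcripts of a protocol, we get for all $q$ and all $t\ge2$ that
\begin{equation}\label{eq:short}
|p_g-p_{g'}|\le2^b\cdot c_k\,q^{-1/c_k}.
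\end{equation}

To finish we recall \cite[Theorem 1]{DLV24}, which we use only for $q$ above a universal constant. It states that there is $T=c^k$ such that $|p_g-p_{g'}|\le2^b|H|^{-t/c^k}$ whenever $t\ge T$. So suppose $2\le t<T$. If $q$ is large enough in terms of $k$ then, because $|H|\le q^3$, the factor $c_kq^{-1/c_k}$ in \eqref{eq:short} is at most
\[
q^{-1/(2c_k)}\le|H|^{-t/(6c_kT)},
\]
as required. Finitely many pairs $(q,t)$ remain for each $k$. Enlarge $c_k$ so that $|H|^{t/c_k}\le2$ for all of them. The bound is then trivial if $b\ge1$, and if $b=0$ we have $p_g=p_{g'}$. \qed

\section{From $\SL(2,q)$ to other groups}

Since \eqref{eq:short} holds for every pair of products, a hybrid argument carries it to other groups. We define $p_g$ over any finite group as in Theorem \ref{thm:main}.

\begin{cor}\label{cor:groups}
Let $\pi\colon\SL(2,q)\to\Gamma$ be a homomorphism to a finite group. Suppose that every element of $\Gamma$ is a product of $r$ conjugates of elements of the image of $\pi$. Then for all $k,t\ge2$, every $b$-bit protocol on $\Gamma^{k\times t}$ satisfies
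\[
|p_g-p_{g'}|\le2^b\cdot r\,c_k\,q^{-1/c_k}\qquad\text{for all }g,g'\in\Gamma.
\]
\end{cor}

\begin{proof}
Let $y=x\pi(a)x^{-1}$ with $x\in\Gamma$ and $a\in\SL(2,q)$, and let $g\in\Gamma$. Given an input over $\SL(2,q)$, the parties apply $x\pi(\cdot)x^{-1}$ to every entry, multiply the last entry on the right by $g$, randomize over $\Gamma$, and run the protocol. They accept inputs with product $I$ with probability $p_g$, and inputs with product $a$ with probability $p_{yg}$. So $|p_g-p_{yg}|$ obeys the bound \eqref{eq:short}. We can go from $g$ to $g'$ in $r$ such steps.
\end{proof}

To apply the corollary we use a theorem of Liebeck and Shalev \cite{LS01}: if $S$ is a non-trivial conjugacy class of a non-abelian finite simple group $\Gamma$, then $S^r=\Gamma$ for every $r\ge c\log|\Gamma|/\log|S|$. Fix $k,t\ge2$ and let $\Gamma$ be large.

For $\Gamma=A_n$, take a prime $q$ with $n/3\le q<n$, and let $\SL(2,q)$ act on the $q+1$ points of the projective line. The group is perfect, so it acts by even permutations. The image contains a $q$-cycle, whose class has at least $(q-1)!/2$ elements. Hence $r\le c$, and telling apart any two products takes $\Omega(\log n)$ bits.

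For $\Gamma=\mathrm{PSL}(n,q)$, restriction of scalars gives a non-trivial homomorphism from $\SL(2,q^{\lfloor n/2\rfloor})$. We can take $r\le c\log|\Gamma|\le cn^2\log q$, so telling apart any two products takes $\Omega(n\log q)$ bits.

Both bounds are tight. These groups act faithfully on at most $n$ and $q^n$ points, respectively. The parties can pick a point on which the two candidate products differ, and announce its image after each of the $kt$ factors.

\end{document}
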